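\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[utf8]{inputenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Dom}{{\mathcal D}}
\newcommand{\Lfun}{{\mathscr L}}
\newcommand{\mV}{{\mathsf V}}
\newcommand{\mE}{{\mathsf E}}
\newcommand{\mv}{{\mathsf v}}
\newcommand{\mw}{{\mathsf w}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\diver}{div}

\title[Schauder estimates in time for $p$-Laplace equations]
{Schauder estimates in time for parabolic $p$-Laplace equations on graphs and domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $p\in(1,\infty)$, the orbits of the semigroup generated by the $p$-Laplacian are of class $C^{1,\alpha}$ for positive times, with values in $L^2$. The exponent is explicit and the estimate depends only on $p$. It holds on all weighted graphs, on all open sets in any dimension, for systems, and more generally for the gradient flow of any $p$-energy on a Hilbert space. For $1<p<2$ we obtain $\alpha=\frac{p-1}2$, and for $2<p\le\frac{11}5$ we obtain $\alpha=\frac12$. Both values are optimal in this generality. We also prove maximal Hölder regularity for the inhomogeneous equation, and interior estimates for local solutions. The main tool is a monotonicity formula in the time variable.
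\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $p\in(1,\infty)$ and $g(\xi):=|\xi|^{p-2}\xi$. The parabolic $p$-Laplace equation on an open set $\Omega\subset\R^d$ is
\begin{equation}\label{eq:cont}
\partial_tu=\diver g(\nabla u).
\end{equation}
Its counterpart on a countable graph $(\mV,\mE,\nu,\mu)$, with positive node weights $\nu$ and edge weights $\mu$ such that $\sum_{\mw\sim\mv}\mu_{\mv\mw}<\infty$ for each $\mv$, is
\begin{equation}\label{eq:disc}
\partial_tu(t,\mv)=\frac1{\nu(\mv)}\sum_{\mw\sim\mv}\mu_{\mv\mw}\,g\big(u(t,\mw)-u(t,\mv)\big).
\end{equation}
Under Dirichlet or Neumann conditions, each of them is a gradient flow
\begin{equation}\label{eq:flow}
u'+\Lfun u=0,\qquad u(0)=u_0,
\end{equation}
in the Hilbert space $H=L^2(\Omega)$ or $H=\ell^2_\nu(\mV)$. Here $\Lfun$ is the subdifferential of a \emph{$p$-energy} $\frac1p\|Du\|_{L^p}^p$, where $D$ is a closed linear operator, see Definition~\ref{def:energy}.

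For $p=2$ the orbits are analytic on $(0,\infty)$, whatever the underlying space. For $p\ne2$, the theory of Brezis~\cite{Bre73} shows that they are locally Lipschitz on $(0,\infty)$ and right differentiable. No more is true for general convex energies, as the flow of $u\mapsto|u|$ on $\R$ shows. Hua and Mugnolo~\cite{HM} singled out higher time regularity as an open problem for both \eqref{eq:cont} and \eqref{eq:disc}. On graphs they studied it node by node, and they proved it in norm if $p\ge2$ and
\begin{equation}\label{eq:ulf}
\inf_{\mv\in\mV}\nu(\mv)>0,\qquad \sup_{\mv\in\mV}\frac1{\nu(\mv)}\sum_{\mw\sim\mv}\mu_{\mv\mw}<\infty .
\end{equation}
In that case $\Lfun$ is a locally Lipschitz map of $H$. Bonforte and Salort~\cite{BS} have related results for nonlocal operators of order zero.

Less is known when $\Lfun$ is unbounded. For~\eqref{eq:cont}, Lindqvist~\cite{Lin1,Lin2} showed that $\partial_tu$ is a locally integrable function. Lee, Lian, Yun and Zhang~\cite{LLYZ} showed that it is locally bounded if $p>2$. The closest result to ours is due to Frehse and Schwarzacher~\cite{FS}, who proved for a large class of systems that $\partial_tu$ has half a derivative in time, in an $L^2$ Nikolskii sense. That order is just too small to imply continuity in time.

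We now state our results. The proofs are given in the later sections.

\begin{itemize}
\item \textbf{Time regularity of solutions.} Set
\[
\alpha_p:=\begin{cases}\dfrac{p-1}2,&1<p\le2,\\[2mm] \dfrac1{4p-6},&p>2,\end{cases}
\qquad\qquad
\bar\alpha_p:=\begin{cases}\dfrac12,&2<p\le\frac{11}5,\\[2mm] \alpha_p,&\text{otherwise}.\end{cases}
\]

\begin{theo}\label{t:main}
Let $p\in(1,\infty)$ and let $\Lfun$ be the subdifferential of a $p$-energy on a Hilbert space $H$. For every $u_0\in H$ the solution of \eqref{eq:flow} belongs to $C^1((0,\infty);H)$, satisfies the equation at every $t>0$, and obeys
\begin{equation}\label{eq:main}
\|u'(t)-u'(s)\|\le C\,\frac{\|u_0\|}{s}\Big(\frac{t-s}{s}\Big)^{\bar\alpha_p},\qquad 0<s<t,
\end{equation}
where $C$ depends only on $p$.
\end{theo}

Thus no condition like~\eqref{eq:ulf} is needed on graphs, and no condition on the dimension or on the boundary is needed on domains. The theorem also covers systems, measurable coefficients, the $p$-Stokes system, the fractional $p$-Laplacian and the signed porous medium equation, see Section~\ref{sec:2}. For scalar equations it extends to other norms.

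\begin{cor}\label{c:q}
Let $p\neq2$ and let $u$ solve the scalar equation \eqref{eq:cont} or \eqref{eq:disc}, with Dirichlet or Neumann conditions and $u_0\in L^1\cap L^\infty$. Then $u\in C^{1,\theta}_\loc((0,\infty);L^q)$ for all $q\in(1,\infty)$, where $\theta=2\bar\alpha_p\min\{\frac1q,1-\frac1q\}$.
\end{cor}

\item \textbf{The optimal exponent.} Under \eqref{eq:ulf} the orbits are $C^2$ for $p\ge2$, and $C^\infty$ for even integers $p$, see~\cite{HM}. Without \eqref{eq:ulf} this fails for every $p\ne2$.

\begin{theo}\label{t:sharp}
Let $p\in(1,\infty)\setminus\{2\}$. There are a connected weighted graph of finite measure and bounded combinatorial degree, and a bounded initial datum, such that the solution of \eqref{eq:disc} (with Dirichlet or Neumann conditions) does not belong to $C^{1,\theta}_\loc((0,\infty);\ell^2_\nu(\mV))$ for any $\theta>\frac12\min\{1,p-1\}$.
\end{theo}

Hence the exponent in Theorem~\ref{t:main} is optimal in the whole singular range $1<p<2$, and for $2<p\le\frac{11}5$. For larger $p$ we do not know the optimal value. We also make no claim about the best exponent on a fixed Euclidean domain, or about pointwise continuity of $\partial_tu$ there.

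\item \textbf{Schauder estimates.} The core of the paper is a maximal regularity theorem for the inhomogeneous equation. It holds for convex functionals satisfying a condition $(\mathrm B_\alpha)$, introduced in Definition~\ref{def:B}. Every $p$-energy satisfies $(\mathrm B_{\alpha_p})$. We write $[\,\cdot\,]_{\theta,I}$ for the $\theta$-Hölder seminorm of an $H$-valued function on $I$.

\begin{theo}\label{t:schauder}
Let $\E:H\to(-\infty,\infty]$ be proper, convex and lower semicontinuous, and assume $(\mathrm B_\alpha)$ for some $\alpha\in(0,\frac12]$. Let $\theta\in(0,1]\setminus\{\alpha\}$, $\vartheta:=\min\{\theta,\alpha\}$ and $f\in C^{0,\theta}([0,T];H)$. If $u\in W^{1,2}(0,T;H)$ satisfies $u'+\partial\E(u)\ni f$ almost everywhere, then $u\in C^1((0,T];H)$, the inclusion holds at every $t\in(0,T]$, and
\[
\sup_{[T/2,T]}\|u'\|+T^\vartheta[u']_{\vartheta,[T/2,T]}\le C(\alpha,\theta)\Big(T^{-1/2}\|u'\|_{L^2(0,T;H)}+T^\theta[f]_{\theta,[0,T]}\Big).
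\]
\end{theo}

The estimate is linear although the equation is not. For $\theta<\alpha$, both terms on the left of the equation are as regular as $f$. Since a cut-off in space can be treated as a forcing term, we obtain a local result as well. Here $p>\frac{2d}{d+2}$ is the usual range in which local solutions have Hölder continuous spatial gradients.

\begin{theo}\label{t:local}
Let $p>\max\{1,\frac{2d}{d+2}\}$ and let $u:(0,T)\times\Omega\to\R^N$ be a local weak solution of the system \eqref{eq:cont}. Then $u\in C^{1,\alpha_p}_\loc((0,T);L^2_\loc(\Omega;\R^N))$.
\end{theo}

\item \textbf{Long-time behavior of solutions.} The estimate \eqref{eq:main} is scale invariant, so it allows one to differentiate asymptotic relations.

\begin{cor}\label{c:long}
In the setting of Theorem~\ref{t:main}, let $\kappa:=\bar\alpha_p/(1+\bar\alpha_p)$. Any two solutions $u,v$ satisfy
\[
t\,\|\Lfun u(2t)-\Lfun v(2t)\|\le C(p)\,\|u(t)-v(t)\|^{\kappa}\big(\|u(t)\|+\|v(t)\|\big)^{1-\kappa},\qquad t>0 .
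\]
In particular, if $\|u(t)-v(t)\|=o(\|v(t)\|)$ as $t\to\infty$, then the left-hand side is $o(\|v(t)\|)$, too.
\end{cor}
\end{itemize}

Our proof follows the Bregman distance between $u(t-h)$ and $u(t)$ as $h$ varies. The function $W$ in Section~\ref{sec:3} is modelled on the energies of Giga and Kohn~\cite{GK} and of Weiss~\cite{Wei}. Its growth is governed by the asymmetry of the Bregman distance. This asymmetry is used in optimization~\cite{BBT}, and is related to $C^{1,\alpha}$ regularity of convex functions through the engulfing property~\cite{FM}. To reach the optimal exponent for $p<2$ we add a term with memory, in the spirit of the multipliers of Zames and Falb~\cite{ZF}.

Section~\ref{sec:2} introduces $p$-energies and verifies $(\mathrm B_{\alpha_p})$. Section~\ref{sec:3} contains the regularity theorems and their corollaries. The example of Theorem~\ref{t:sharp} is constructed in Section~\ref{sec:4}.

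\section{General setting and the energy functional}\label{sec:2}

Throughout, $H$ is a real separable Hilbert space with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$.

\begin{defi}\label{def:energy}
Let $(X,m)$ be a $\sigma$-finite measure space and $D:\Dom\subset H\to L^p(X,m)$ a closed, densely defined linear operator. The associated \emph{$p$-energy} is
\[
\E(u):=\frac1p\int_X|Du|^p\,dm\quad\text{if }u\in\Dom,\qquad \E(u):=\infty\quad\text{otherwise}.
\]
\end{defi}

A $p$-energy is convex and lower semicontinuous. One has $y\in\partial\E(u)$ if and only if $u\in\Dom$ and
\begin{equation}\label{eq:weak}
\langle y,v\rangle=\int_Xg(Du)\,Dv\,dm\qquad\text{for all }v\in\Dom .
\end{equation}
So $\Lfun:=\partial\E$ is single-valued. Operators $D$ with values in $L^p(X;\R^n)$ are included: since $|\xi|^p=c_{n,p}\int_{S^{n-1}}|\xi\cdot\omega|^p\,d\omega$, we may replace $X$ by $X\times S^{n-1}$. The main examples are the following.
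\begin{enumerate}[(a)]
\item $H=\ell^2_\nu(\mV)$, $(X,m)=(\mE,\mu)$, and $Du$ is the difference of $u$ along an arbitrarily oriented edge. The maximal domain gives Neumann conditions, and the closure of the finitely supported functions gives Dirichlet conditions, as in~\cite{Mug13,HM}.
\item $H=L^2(\Omega;\R^N)$ and $D=\nabla$, again with the maximal domain or with the closure of $C_c^\infty$. A measurable coefficient lying between two positive constants can be absorbed into $m$. The symmetric gradient on solenoidal fields gives the $p$-Stokes system, and $Du(x,y)=u(x)-u(y)$ gives nonlocal $p$-Laplacians.
\item $H=H^{-1}(\Omega)$ with $\Omega$ bounded, and $Du=u$. The flow is $\partial_tu=\Delta g(u)$, and Theorem~\ref{t:main} says that $g(u)\in C^{0,\bar\alpha_p}_\loc((0,\infty);H^1_0(\Omega))$.
\end{enumerate}

We use the following facts from~\cite[Thms.~3.2, 3.6 and Lemme~3.3]{Bre73}.

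\begin{theo}\label{t:brezis}
Let $\E$ be proper, convex and lower semicontinuous on $H$.
\begin{enumerate}[(1)]
\item If $u\in W^{1,2}(0,T;H)$, $y\in L^2(0,T;H)$ and $y\in\partial\E(u)$ a.e., then $\E\circ u$ is absolutely continuous on $[0,T]$ and $(\E\circ u)'=\langle y,u'\rangle$ a.e.
\item If $\E(u_0)<\infty$ and $f\in L^2(0,T;H)$, then $u'+\partial\E(u)\ni f$, $u(0)=u_0$, has a unique solution in $W^{1,2}(0,T;H)$.
\item If $\E$ is a $p$-energy, then \eqref{eq:flow} defines a continuous semigroup of contractions of $H$. Its orbits are locally Lipschitz on $(0,\infty)$, and $\|u'(t)\|\le\|u_0\|/t$ a.e.
\end{enumerate}
\end{theo}

Given $v\in H$ and a subgradient $y\in\partial\E(v)$, the \emph{Bregman distance} is
\[
B(u,v):=\E(u)-\E(v)-\langle y,u-v\rangle\ge0 .
\]

\begin{defi}\label{def:B}
Let $\alpha\in(0,\frac12]$. We say that $\E$ satisfies $(\mathrm B_\alpha)$ if
\begin{equation}\tag{$\mathrm B_\alpha$}
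B(v,u)\ge\alpha B(u,v)+\alpha^2\int_0^1s^{-\alpha-2}B\big(v+s(u-v),v\big)\,ds
\end{equation}
for all $u,v$ in the domain of $\partial\E$ and every choice of a subgradient at $u$ and a subgradient at $v$.
\end{defi}

By~\eqref{eq:weak}, a $p$-energy has $B(u,v)=\int_X\beta(Du,Dv)\,dm$, where
\[
\beta(\xi,\eta):=\tfrac1p|\xi|^p-\tfrac1p|\eta|^p-g(\eta)(\xi-\eta),\qquad\xi,\eta\in\R .
\]

\begin{lemma}\label{l:B}
Every $p$-energy satisfies $(\mathrm B_{\alpha_p})$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_p$. It suffices to prove the inequality for $\beta$. Fix $\xi\ne\eta$ and let $\ell(s):=\beta(\eta+s(\xi-\eta),\eta)$.

{\bf Case 1.} $p\ge2$. We claim that for all real $\xi,\eta$
\begin{equation}\label{eq:asym}
2(p-1)\,\beta(\xi,\eta)\ge\big(g(\xi)-g(\eta)\big)(\xi-\eta)=\beta(\xi,\eta)+\beta(\eta,\xi).
\end{equation}
We may assume $\eta<\xi$. Note that $\beta(\xi,\eta)=\int_\eta^\xi(g(s)-g(\eta))\,ds$. If $\eta\ge0$, then $(g(s)-g(\eta))/(s-\eta)^{p-1}$ is nonincreasing for $s>\eta$, so \eqref{eq:asym} holds with $p$ in place of $2(p-1)$. If $\xi\le0$, then $g$ is concave on $[\eta,\xi]$, so it holds with $2$ in place of $2(p-1)$. In the remaining case we scale to $\xi=1$ and $\eta=-x<0$. Then
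\[
2(p-1)\beta=2(p-1)\Big(\frac1p+\frac{p-1}px^p+x^{p-1}\Big)\ge1+\frac{p-2}p+x^p+2x^{p-1}.
\]
This is at least $(1+x^{p-1})(1+x)$ provided $x-x^{p-1}\le\frac{p-2}p$. For $p=2$ that is trivial. For $p>2$ the maximum of $x-x^{p-1}$ is $\frac{p-2}{p-1}(p-1)^{-1/(p-2)}$, and $\frac{\log(p-1)}{p-2}\ge\frac1{p-1}\ge\log\frac p{p-1}$. This proves \eqref{eq:asym}.

Inequality \eqref{eq:asym} says that $\beta(\eta,\xi)\ge2\alpha\beta(\xi,\eta)$. Applied to $\eta$ and $\eta+s(\xi-\eta)$, it gives $s\ell'-\ell\ge2\alpha\ell$. Hence $\ell(s)\le s^{1+2\alpha}\ell(1)$ on $(0,1]$, and
\[
\alpha\ell(1)+\alpha^2\int_0^1s^{-\alpha-2}\ell(s)\,ds\le2\alpha\ell(1)\le\beta(\eta,\xi).
\]

{\bf Case 2.} $p<2$, so that $p=1+2\alpha$. We have $\ell(s)=\int_0^s(s-a)\ell''(a)\,da$ and $\beta(\eta,\xi)=\int_0^1a\,\ell''(a)\,da$. By Fubini's theorem,
\[
\alpha\ell(1)+\alpha^2\int_0^1s^{-\alpha-2}\ell(s)\,ds=\frac\alpha{1+\alpha}\int_0^1(a^{-\alpha}-a)\,\ell''(a)\,da .
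\]
Moreover $\ell''(a)$ is a positive multiple of $|a-c|^{2\alpha-1}$, where $c=\eta/(\eta-\xi)$. So we must show that
\[
I(c):=\int_0^1(pa-\alpha a^{-\alpha})\,|a-c|^{2\alpha-1}\,da\ge0\qquad\text{for all }c\in\R .
\]
Direct integration gives $I(0)=0$. The function $pa-\alpha a^{-\alpha}$ changes sign once, from negative to positive. If $c\le0$ or $c\ge1$, then $(|a-c|/a)^{2\alpha-1}$ is nondecreasing on $(0,1)$, and so $I(c)\ge0$ follows from $I(0)=0$.

Let $0<c<1$. Writing $a=(a-c)+c$, we find
\[
p\int_0^1a|a-c|^{2\alpha-1}\,da=(1-c)^{2\alpha}+\frac c{2\alpha}\big(c^{2\alpha}+(1-c)^{2\alpha}\big)\ge(1-c)^{2\alpha}+\frac c{2\alpha}.
\]
We split the other integral at $c^2$. The substitution $a\mapsto c^2/a$ on $(c^2,c)$ gives
\[
\alpha\int_{c^2}^1a^{-\alpha}|a-c|^{2\alpha-1}\,da=\alpha\int_c^1(a+c)\,a^{-\alpha-1}(a-c)^{2\alpha-1}\,da=(1-c)^{2\alpha},
\]
because the middle expression is the integral of the derivative of $a^{-\alpha}(a-c)^{2\alpha}$. Next, the substitution $a=c^2s$ gives
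\[
\alpha\int_0^{c^2}a^{-\alpha}(c-a)^{2\alpha-1}\,da\le\alpha c\int_0^1s^{-\alpha}(1-s)^{2\alpha-1}\,ds\le\frac\alpha{1-\alpha}\cdot\frac c{2\alpha}\le\frac c{2\alpha}.
\]
Here we used Chebyshev's integral inequality for a decreasing and an increasing factor. The last three displays yield $I(c)\ge0$.
\end{proof}

\section{Time regularity and nonlinear semigroups}\label{sec:3}

For a time $t$ at which $u$ is differentiable, we measure the error of the backward difference quotient by
\[
z_t(h):=u'(t)-\frac{u(t)-u(t-h)}h .
\]
Bounds on $z_t$ give Hölder continuity of $u'$ through the identity
\begin{equation}\label{eq:three}
u'(t)-u'(s)=2z_t(2\rho)-z_t(\rho)-z_s(\rho),\qquad \rho:=t-s>0 .
\end{equation}

\subsection{A monotonicity formula}

\begin{proof}[Proof of Theorem~\ref{t:schauder}]
Condition $(\mathrm B_\alpha)$ is unchanged if $\E$ is multiplied by a positive constant, so we may rescale to $T=1$. Let
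\[
\Lambda:=\|u'\|_{L^2(0,1;H)}+[f]_{\theta,[0,1]},\qquad y:=f-u' .
\]
Constants $C$ depend only on $\alpha$ and $\theta$. Call $t$ \emph{regular} if $u$ and $\E\circ u$ are differentiable at $t$, $y(t)\in\partial\E(u(t))$, and $(\E\circ u)'(t)=\langle y(t),u'(t)\rangle$. Almost every $t$ is regular, by Theorem~\ref{t:brezis}(1). Bregman distances based at $u(t)$ are formed with the subgradient $y(t)$.

Fix a regular $t\in[\frac12,1)$ and write $z=z_t$. For $0<h\le\frac12$ set
\[
v(h):=\frac{u(t-h)-u(t)}h=z(h)-u'(t),\qquad e(h):=f(t-h)-f(t).
\]
Thus $\|e(h)\|\le\Lambda h^\theta$. Since $(hz)'=u'(t)-u'(t-h)$, for a.e.\ $h$ we have
\begin{equation}\label{eq:w}
w(h):=y(t-h)-y(t)=u'(t)-u'(t-h)+e(h)=z+hz'+e .
\end{equation}
Finally, let
\[
F(h):=\frac1hB\big(u(t-h),u(t)\big),\qquad F^*(h):=\frac1hB\big(u(t),u(t-h)\big),
\]
the latter being defined when $t-h$ is regular. The functions $F$ and $z$ are locally absolutely continuous on $(0,\frac12]$, and tend to $0$ as $h\to0$ because $t$ is regular. The chain rule and the definition of $B$ give
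\begin{equation}\label{eq:FF}
(hF)'=-\langle w,u'(t-h)\rangle=\langle w,v+hz'\rangle,\qquad F+F^*=\langle w,v\rangle .
\end{equation}
Subtracting, we obtain
\begin{equation}\label{eq:Fprime}
F'=\frac{F^*}h+\langle w,z'\rangle .
\end{equation}

{\bf Step 1.} \emph{A bound for $u'(t)$.} Let $W:=F-\frac12\|z\|^2$. By \eqref{eq:w} and \eqref{eq:Fprime},
\[
W'=\frac{F^*}h+h\|z'\|^2+\langle e,z'\rangle\ge-\frac{\|e\|^2}{4h}.
\]
As $W(0+)=0$, it follows that
\begin{equation}\label{eq:Wlow}
W(h)\ge-C\Lambda^2h^{2\theta}.
\end{equation}
On the other hand, integrating the first identity in \eqref{eq:FF} and expanding $\|z\|^2=\|v+u'(t)\|^2$ gives
\[
W(h)=\frac1h\int_0^h\big\langle u'(t-a)-e(a),u'(t-a)\big\rangle\,da-\frac12\|v(h)\|^2-\frac12\|u'(t)\|^2 .
\]
Taking $h=\frac12$, we conclude that $\|u'(t)\|\le C\Lambda$.

Choose $R\in[\frac14,\frac12]$ such that $t-R$ is regular and $\|u'(t-R)\|\le2\Lambda$. Then $\|w(R)\|+\|v(R)\|\le C\Lambda$, and \eqref{eq:FF} yields
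\begin{equation}\label{eq:top}
F^*(R)\le C\Lambda^2 .
\end{equation}

{\bf Step 2.} \emph{The formula with memory.} We compare the orbit with its chords. If $t-a$ is regular, then the subgradient inequality at $u(t-a)=u(t)+av(a)$ gives
\[
\frac1aB\big(u(t)+av(h),u(t)\big)\ge F(a)+\langle w(a),z(h)-z(a)\rangle .
\]
Fix $\rho\in(0,R)$. For $h\in[\rho,R]$ define
\[
J(h):=\alpha\int_\rho^ha^{-\alpha-1}\Big(F(a)+\langle w(a),z(h)-z(a)\rangle\Big)da,\qquad
P(h):=\alpha\int_\rho^ha^{-\alpha-1}w(a)\,da .
\]
Apply $(\mathrm B_\alpha)$ with $u(t-h),u(t)$ in place of $u,v$. Substitute $a=sh$ and discard the nonnegative part of the integral where $a<\rho$. For regular $t-h$ this gives
\begin{equation}\label{eq:useB}
F^*\ge\alpha F+\alpha h^\alpha J .
\end{equation}
Set
\[
M(h):=h^{-2\alpha}F(h)+h^{-\alpha}J(h).
\]
We have $J'=\alpha h^{-\alpha-1}F+\langle P,z'\rangle$. Therefore \eqref{eq:Fprime} and \eqref{eq:useB} yield
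\begin{equation}\label{eq:mono}
\begin{split}
M'&=h^{-2\alpha-1}\big(F^*-\alpha F-\alpha h^\alpha J\big)+\langle h^{-\alpha}w+P,h^{-\alpha}z'\rangle\\
&\ge\langle h^{-\alpha}w+P,h^{-\alpha}z'\rangle .
\end{split}
\end{equation}
Also, $M(R)\le C\Lambda^2$ by \eqref{eq:top} and \eqref{eq:useB}.

To integrate \eqref{eq:mono}, let
\[
Z(h):=\int_h^Ra^{-\alpha}z'(a)\,da,\qquad Q:=h^{-\alpha}z+P .
\]
Observe that $Z$ does not depend on $\rho$. By \eqref{eq:w},
\[
Q'=-(1+\alpha)Z'+\alpha h^{-\alpha-1}e,\qquad h^{-\alpha}w+P=Q-hZ'+h^{-\alpha}e .
\]
Thus \eqref{eq:mono} becomes
\[
M'\ge-\langle Q,Z'\rangle+h\|Z'\|^2-h^{-\alpha}\langle e,Z'\rangle\ge-\langle Q,Z'\rangle-\tfrac14h^{-2\alpha-1}\|e\|^2 .
\]
Since $Z(R)=0$ and $P(\rho)=0$, an integration by parts gives
\[
-\int_\rho^R\langle Q,Z'\rangle\,dh=\rho^{-\alpha}\langle z(\rho),Z(\rho)\rangle+\frac{1+\alpha}2\|Z(\rho)\|^2+\alpha\int_\rho^Rh^{-\alpha-1}\langle e,Z\rangle\,dh .
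\]
Moreover $M(\rho)=\rho^{-2\alpha}\big(W(\rho)+\frac12\|z(\rho)\|^2\big)$. Completing the square, we arrive at
\begin{multline}\label{eq:key}
\frac12\big\|\rho^{-\alpha}z(\rho)+Z(\rho)\big\|^2+\frac\alpha2\|Z(\rho)\|^2\\
\le M(R)-\rho^{-2\alpha}W(\rho)+\frac14\int_\rho^Rh^{-2\alpha-1}\|e\|^2\,dh+\alpha\int_\rho^Rh^{-\alpha-1}\|e\|\,\|Z\|\,dh .
\end{multline}

{\bf Step 3.} \emph{Conclusion.} Fix $\rho_0\in(0,R)$ and let $S:=\max_{[\rho_0,R]}h^{\alpha-\vartheta}\|Z(h)\|$. Because $\theta\ne\alpha$, the integrals of $h^{2\theta-2\alpha-1}$ and of $h^{\theta+\vartheta-2\alpha-1}$ over $[\rho,R]$ are at most $C\rho^{2\vartheta-2\alpha}$. Together with \eqref{eq:Wlow}, this bounds the right-hand side of \eqref{eq:key} by
\[
C\Lambda(\Lambda+S)\,\rho^{2\vartheta-2\alpha},\qquad\rho_0\le\rho<R .
\]
The second term on the left of \eqref{eq:key} now gives $S^2\le C\Lambda(\Lambda+S)$, so $S\le C\Lambda$. Since $\rho_0$ was arbitrary, the first term then gives
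\[
\|z_t(\rho)\|\le C\Lambda\rho^\vartheta,\qquad0<\rho<\tfrac14 .
\]
By \eqref{eq:three} and Step~1, $\|u'(t)-u'(s)\|\le C\Lambda|t-s|^\vartheta$ for all regular $s,t\in[\frac12,1)$. So $u'$ agrees a.e.\ on $[\frac12,1]$ with a Hölder continuous function, and the estimate follows. Applying it on all intervals $[0,T']\subset[0,T]$ shows that $u\in C^1((0,T];H)$. The inclusion holds at every $t>0$ because the graph of $\partial\E$ is closed.
\end{proof}

\subsection{A nonlinear Hardy inequality}

To pass from $\alpha_p$ to $\frac12$ for $p$ slightly above $2$, we need an inequality for scalar functions. Let
\[
G(\xi):=\frac{2\sqrt{p-1}}p\,|\xi|^{\frac p2-1}\xi,\qquad\text{so that }(G')^2=g' .
\]

\begin{lemma}\label{l:hardy}
Let $2<p\le\frac{11}5$ and $0<\lambda<1$. If $\xi:[0,R]\to\R$ is continuous and $Y:=G\circ\xi\in W^{1,2}(0,R)$, then
\[
\lambda(\lambda+1)\int_0^Rh^{-\lambda-2}\beta\big(\xi(h),\xi(0)\big)\,dh\le\int_0^Rh^{-\lambda}|Y'(h)|^2\,dh .
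\]
\end{lemma}

\begin{proof}
By homogeneity and symmetry we may assume that $\eta:=\xi(0)\in\{0,1\}$. We first construct a continuous $\psi:\R\to[0,\infty)$, smooth away from $0$, such that $\psi(\eta)=0$ and
\begin{equation}\label{eq:HJ}
2\psi(x)\ge\frac{\psi'(x)^2}{4g'(x)}+2\beta(x,\eta),\qquad x\ne0 .
\end{equation}
If $\eta=0$, take $\psi=G^2$; then \eqref{eq:HJ} reduces to $p\ge2$. If $\eta=1$, let $\varepsilon:=p-2$ and
\[
\psi(x):=\begin{cases}2\beta(1,x),&x\ge0,\\ \frac2p\big(\varepsilon+(1-\varepsilon)(1+|x|^{p/2})^2\big),&x\le0 .\end{cases}
\]
Both expressions equal $2/p$ at $x=0$.

For $x>0$ we have $\psi'(x)=2g'(x)(x-1)$. The function $k(s):=g'(1+s(x-1))$ is concave on $[0,1]$, because $\varepsilon\le1$. Hence
\[
\begin{split}
2\psi-\frac{(\psi')^2}{4g'}-2\beta(x,1)&=(x-1)^2\Big(\int_0^1(6s-2)k(s)\,ds-k(1)\Big)\\
&=(x-1)^2\int_0^1(s^3-s^2)k''(s)\,ds\ge0 .
\end{split}
\]
For $x<0$ let $A:=(1+|x|^{p/2})^2$. Then $(\psi')^2/(4g')=(1-\varepsilon)^2A/(p-1)$. Young's inequality $p|x|\le2|x|^{p/2}+\varepsilon$ gives $p\beta(x,1)=|x|^p+p|x|+p-1\le A+2\varepsilon$. So \eqref{eq:HJ} follows from
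\[
(2-4\varepsilon)(1+\varepsilon)\ge(2+\varepsilon)(1-\varepsilon)^2 .
\]
This is equivalent to $4\varepsilon+\varepsilon^2\le1$, which holds for $\varepsilon\le\frac15$.

Let $\Psi:=\psi\circ G^{-1}$. By \eqref{eq:HJ}, $(\Psi')^2\le8\Psi$ away from $0$. Thus $\Psi$ is locally Lipschitz and $\Psi(Y(h))\le2|Y(h)-Y(0)|^2$. We may assume that $\int_0^Rh^{-\lambda}|Y'|^2\,dh<\infty$. The Cauchy--Schwarz inequality then gives $\Psi(Y(h))=o(h^{\lambda+1})$ as $h\to0$. With $c:=\frac{\lambda+1}2$ we have, a.e.\ on $\{Y\ne0\}$,
\[
\begin{split}
c\big(h^{-\lambda-1}\Psi(Y)\big)'&=h^{-\lambda-2}\big(c\Psi'(Y)\,hY'-2c^2\Psi(Y)\big)\\
&\le h^{-\lambda}|Y'|^2-2c^2h^{-\lambda-2}\beta(\xi(h),\eta),
\end{split}
\]
by Young's inequality and \eqref{eq:HJ}. The resulting bound also holds a.e.\ on $\{Y=0\}$, since there $(\Psi\circ Y)'=0$ a.e.\ and $\psi(0)\ge\beta(0,\eta)$. Integrate over $(0,R)$, and use $\Psi\ge0$ and $2c^2\ge\lambda(\lambda+1)$.
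\end{proof}

\subsection{Time regularity in norm}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:B}, we may apply Theorem~\ref{t:schauder} on $[s/2,3s/2]$ with $\alpha=\alpha_p$, $f=0$ and $\theta=1$. Together with Theorem~\ref{t:brezis}(3), this shows that $u$ is a $C^1$ solution on $(0,\infty)$, and it gives \eqref{eq:main} with exponent $\alpha_p$ for $t\le\frac54s$. For $t>\frac54s$, \eqref{eq:main} follows directly from Theorem~\ref{t:brezis}(3).

It remains to obtain the exponent $\frac12$ for $2<p\le\frac{11}5$. Let $Y(s):=G(Du(s))\in L^2(X,m)$. The Cauchy--Schwarz inequality gives the Stroock--Varopoulos bound $|G(\xi)-G(\eta)|^2\le(g(\xi)-g(\eta))(\xi-\eta)$. By \eqref{eq:weak}, for $k>0$,
\[
\begin{split}
\|Y(s+k)-Y(s)\|_{L^2}^2&\le\langle\Lfun u(s+k)-\Lfun u(s),u(s+k)-u(s)\rangle\\
&=-\frac12\frac d{ds}\|u(s+k)-u(s)\|^2 .
\end{split}
\]
In particular $Y$ is continuous. Integrate in $s$, divide by $k^2$ and let $k\to0$. This shows that $Y\in W^{1,2}_\loc((0,\infty);L^2(X,m))$ and
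\begin{equation}\label{eq:diss}
\int_{t-h}^t\|Y'\|_{L^2}^2\,ds\le n(h):=\frac12\big(\|u'(t-h)\|^2-\|u'(t)\|^2\big),\qquad0<h<t .
\end{equation}
So $\|u'\|^2$ is nonincreasing, and for a.e.\ $t$ we have $n(h)=O(h)$ as $h\to0$. Fix such a $t$, and let $R:=t/2$ and $\Phi(h):=B(u(t-h),u(t))$. By the chain rule,
\[
\Phi'(h)=\langle u'(t-h)-u'(t),u'(t-h)\rangle=n(h)+\tfrac12\|u'(t)-u'(t-h)\|^2 .
\]
For $0<\lambda<1$, Tonelli's theorem therefore gives
\begin{multline*}
\lambda(\lambda+1)\int_0^Rh^{-\lambda-2}\Phi\,dh\\
=\lambda\int_0^Rh^{-\lambda-1}\Big(n(h)+\frac12\|u'(t)-u'(t-h)\|^2\Big)dh-\lambda R^{-\lambda-1}\Phi(R).
\end{multline*}
For $m$-a.e.\ $x$, Lemma~\ref{l:hardy} applies to the function $h\mapsto Y(t)(x)-\int_0^hY'(t-a)(x)\,da$, which represents $Y(t-h)(x)$. Integrating over $X$ and using \eqref{eq:diss}, we bound the left-hand side of the last display by
\[
\int_0^Rh^{-\lambda}\|Y'(t-h)\|_{L^2}^2\,dh\le R^{-\lambda}n(R)+\lambda\int_0^Rh^{-\lambda-1}n(h)\,dh .
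\]
The integrals of $n$ are finite and cancel. Letting $\lambda\uparrow1$, we get
\[
\frac12\int_0^{R}\frac{\|u'(t)-u'(t-h)\|^2}{h^2}\,dh\le\frac{n(R)}R+\frac{\Phi(R)}{R^2}\le C\,\frac{\|u_0\|^2}{t^3}.
\]
Since $hz_t(h)=\int_0^h(u'(t)-u'(t-a))\,da$, the Cauchy--Schwarz inequality gives $\|z_t(h)\|\le C\|u_0\|\,t^{-3/2}h^{1/2}$ for $h\le t/2$. By continuity this holds for every $t>0$. Now \eqref{eq:three} yields \eqref{eq:main} for $t\le\frac54s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:q}]
These semigroups are contractive in $L^1$ and in $L^\infty$, see~\cite{CG,Mug13}, and $\Lfun$ is homogeneous of degree $p-1\ne1$. By the estimate of Bénilan and Crandall~\cite{BC},
\[
\|u'(t)\|_{L^r}\le\frac{2\|u_0\|_{L^r}}{|p-2|\,t},\qquad r\in\{1,\infty\}.
\]
The claim follows by interpolating between these bounds and \eqref{eq:main}.
\end{proof}

\subsection{Local solutions}

\begin{proof}[Proof of Theorem~\ref{t:local}]
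We may assume $p\ne2$. In the given range of $p$, the gradient $\nabla u$ is locally Hölder continuous in $(t,x)$, see~\cite[Ch.~VIII--IX]{DiB}. Hence so is $\sigma:=g(\nabla u)$. Fix $[t_0,t_1]\subset(0,T)$ and a ball $U=\{|x-x_0|<r\}$ with $\overline U\subset\Omega$, and let $\zeta:=r^2-|x-x_0|^2$. Take $H:=L^2(U,\zeta^2dx;\R^N)$. Let $D:\Dom\subset H\to L^p(U,\zeta^2dx;\R^{N\times d})$ be the closure of the gradient on $C^1(\overline U;\R^N)$, and let $\E$ be its $p$-energy.

Testing \eqref{eq:cont} with $\zeta^2\varphi$, where $\varphi\in C^1(\overline U;\R^N)$, gives
\begin{equation}\label{eq:loc}
\frac d{dt}\langle u,\varphi\rangle+\int_U\sigma:\nabla\varphi\,\zeta^2\,dx=\langle f,\varphi\rangle,\qquad f:=-\frac{2\,\sigma\nabla\zeta}\zeta .
\end{equation}
Here $\|f(t)-f(s)\|\le C\|\sigma(t)-\sigma(s)\|_{L^2(U)}$, so $f$ is Hölder continuous with values in $H$. By density \eqref{eq:loc} holds for all $\varphi\in\Dom$. Thus $u\in L^\infty(t_0,t_1;\Dom)$ and $u'\in L^\infty(t_0,t_1;\Dom')$, where $\Dom$ carries the graph norm.

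Let $\tilde u\in W^{1,2}(t_0,t_1;H)$ solve $\tilde u'+\Lfun\tilde u=f$ with $\tilde u(t_0)=u(t_0)$. By Theorem~\ref{t:brezis} it exists, lies in the same class as $u$, and solves the same weak equation. The monotonicity of $g$ gives $\frac d{dt}\|u-\tilde u\|^2\le0$, so $u=\tilde u$. By Theorem~\ref{t:schauder}, $u'$ and $\Lfun u$ are locally bounded in $H$ on $(t_0,t_1]$.

We now improve the regularity of $f$. Let $q:=\max\{2,\frac p{p-1}\}$. On bounded sets one has $|g(\xi)-g(\eta)|^q\le C(g(\xi)-g(\eta)):(\xi-\eta)$. Hence, locally in time,
\[
\int_U|\sigma(t)-\sigma(s)|^q\zeta^2\,dx\le C\langle\Lfun u(t)-\Lfun u(s),u(t)-u(s)\rangle\le C|t-s| .
\]
As $U$ and $[t_0,t_1]$ were arbitrary, $\sigma\in C^{0,1/q}_\loc((0,T);L^2_\loc)$. So Theorem~\ref{t:schauder} applies with $\theta=1/q>\alpha_p$, and the claim follows.
\end{proof}

\subsection{Long-time behavior}

\begin{proof}[Proof of Corollary~\ref{c:long}]
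Let $\delta:=\|u(t)-v(t)\|$ and $K:=\|u(t)\|+\|v(t)\|$. We may assume $\delta>0$. Restart both solutions at time $t$, and compare their derivatives at time $2t$ with forward difference quotients of step $k$. Contractivity and \eqref{eq:main} give
\[
\|u'(2t)-v'(2t)\|\le\frac{2\delta}k+C\frac Kt\Big(\frac kt\Big)^{\bar\alpha_p}.
\]
Now choose $k=t(\delta/K)^{1/(1+\bar\alpha_p)}$.
\end{proof}

\section{Optimality of the exponent}\label{sec:4}

The example rests on a light node whose velocity changes by a fixed amount within a time of order $h$, while the difference along an adjacent edge passes through zero. The weight of this node can be as large as $h^{\min\{1,p-1\}}$.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Let $\gamma:=\min\{1,p-1\}$. Fix $\varepsilon>0$ so small that $\delta:=\varepsilon g(4)$ satisfies $\delta\le\frac1{10}$ and $g(1-2\delta)\ge\frac45$.

{\bf Step 1.} \emph{A finite block.} For $h\in(0,1)$ let $k:=0$ if $p<2$, and $k:=h^{2-p}$ if $p>2$. Consider the system
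\begin{equation}\label{eq:block}
\begin{gathered}
a'=-g(a)+\varepsilon g(x-a),\qquad b'=\varepsilon g(x-b),\\
h^\gamma x'=g(a-x)+g(b-x)-kg(x).
\end{gathered}
\end{equation}
This is \eqref{eq:disc} on four nodes $\mathsf o,\mathsf a,\mathsf x,\mathsf b$, with the value $0$ imposed at $\mathsf o$ and with weights
\[
\begin{gathered}
\nu(\mathsf o)=\nu(\mathsf a)=\nu(\mathsf b)=1,\qquad\nu(\mathsf x)=\varepsilon h^\gamma,\\
\mu_{\mathsf{oa}}=1,\qquad\mu_{\mathsf{ax}}=\mu_{\mathsf{xb}}=\varepsilon,\qquad\mu_{\mathsf{ox}}=\varepsilon k .
\end{gathered}
\]
The last edge is omitted if $k=0$. Let $a(0)=2$. Let $b(0)=1$ if $p<2$, and $b(0)=-1$ if $p>2$. Choose $x(0)\in[0,2]$ so that $x'(0)=0$.

Since $g$ is increasing, the maximum distance between two solutions of \eqref{eq:block} is nonincreasing in time. Comparing our solution with $0$ and with its own time translates, we get
\[
|a|,|b|,|x|\le2,\qquad|a'|,|b'|,|x'|\le K:=g(2)+1 .
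\]
On $[0,2]$ we have $|b'|\le\delta$ and $|b|\ge1-2\delta$, and hence $a'\le-\frac7{10}$ as long as $a\ge|b|$. So there is a first time $t_h\in[\frac1{2K},\frac53]$ at which $a=|b|$, and
\begin{equation}\label{eq:transv}
a'(t_h)\le-\tfrac7{10},\qquad|b'(t_h)|\le\tfrac1{10}.
\end{equation}

{\bf Step 2.} We claim that there is no sequence $h\to0$ along which
\begin{equation}\label{eq:flat}
(a',b',x')(t_h+h\tau)-(a',b',x')(t_h)\to0\quad\text{locally uniformly in }\tau\ge0 .
\end{equation}
Suppose there is one. After passing to a subsequence, $(a',b',x')(t_h)$ converges to some $(v_a,v_b,v_x)$. We show that $v_a+v_b=0$, which contradicts \eqref{eq:transv}.

Let $p<2$. At time $t_h$ we have $a=b$ and $2|g(a-x)|\le Kh^{p-1}$. So we may assume that $(a-x)(t_h)/h\to c\in\R$. The last equation of \eqref{eq:block} at time $t_h+h\tau$ gives, in the limit,
\[
v_x=g\big(c+(v_a-v_x)\tau\big)+g\big(c+(v_b-v_x)\tau\big),\qquad\tau\ge0 .
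\]
Dividing by $\tau^{p-1}$ and letting $\tau\to\infty$, we find $v_a-v_x=-(v_b-v_x)=\frac12(v_a-v_b)\ne0$. Since $g'$ vanishes at infinity, the right-hand side then tends to $0$ as $\tau\to\infty$. Hence $v_x=0$ and $v_a+v_b=0$.

Let $p>2$. At time $t_h$ we have $hx'=-\big(g(a+x)-g(a-x)\big)-h^{2-p}g(x)$. Both terms on the right have the sign of $-x$, so $|g(x/h)|\le K$ at that time. We may therefore assume that $x(t_h)/h\to c\in\R$ and $a(t_h)\to a_*\ge\frac45$. The last equation of \eqref{eq:block} reads $x'=h^{-1}\big(g(a-x)-g(x-b)\big)-g(x/h)$, and in the limit
\[
v_x=g'(a_*)\big((v_a+v_b)\tau-2c-2v_x\tau\big)-g(c+v_x\tau),\qquad\tau\ge0 .
\]
As $g$ is superlinear, this forces $v_x=0$, and then $v_a+v_b=0$. The claim is proved.

{\bf Step 3.} \emph{The infinite graph.} For each $j\ge1$ take two copies of the block with $h=2^{-j}$, sharing the node $\mathsf o=\mathsf o_j$, and multiply all their weights by $j^{-2}$. Join $\mathsf o_j$ to $\mathsf o_{j+1}$ by an edge of weight $j^{-2}$. The resulting graph is connected, has finite measure, and has degree at most $6$. Let $u_0$ take the initial values of Step~1 on the first copies, their negatives on the second copies, and $0$ at each $\mathsf o_j$.

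Exchanging the copies and changing the sign preserves $u_0$, the norm, and both the Dirichlet and the Neumann energy. By uniqueness it preserves the solution $u$, so $u(t,\mathsf o_j)=0$ for all $t$ and $j$. Therefore $u$ solves \eqref{eq:block} on each first copy.

Suppose that $u\in C^{1,\theta}_\loc((0,\infty);\ell^2_\nu(\mV))$ with $2\theta>\gamma$. All nodes of the $j$-th block have weight at least $\varepsilon j^{-2}h^\gamma$, and the times $t_h$ lie in a compact subset of $(0,\infty)$. So, for bounded $\tau$, the left-hand side of \eqref{eq:flat} is $O\big(j\,2^{-j(\theta-\gamma/2)}\big)$. This tends to $0$, contradicting Step~2.
\end{proof}

\end{document}
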